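\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\la}{\mathfrak{a}}
\newcommand{\lb}{\mathfrak{b}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lL}{\mathfrak{l}}
\newcommand{\Mob}{\mbox{\bf M\"ob}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Hom}{Hom}

\title{Short Proofs of the Tractor Embedding Theorem\\ and of Conformal Rigidity for $\SU(r,s)$}
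\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of both main theorems of [Melnick K., Neusser K., \textit{SIGMA} \textbf{22} (2026), 061]. Their embedding theorem for tractor bundles is obtained by applying Furstenberg's lemma to the equations of an orbit. Their rigidity theorem for conformal actions of special pseudo-unitary groups is obtained from a count of root spaces and one estimate on the Weyl tensor. The second proof uses no Cartan connection, and it removes the hypothesis of real-analyticity.

\medskip
\noindent\textit{Key words:} Cartan geometries; tractor bundles; conformal actions; Weyl tensor; simple Lie groups

\noindent\textit{2020 Mathematics Subject Classification:} 53C18; 53C24; 22F50; 57S20
\end{abstract}

\section{Introduction}

A Cartan geometry modeled on $(\mathfrak g,P)$ is a curved version of a homogeneous space $G/P$, and its automorphism group is expected to be no more complicated than that of the model. Embedding theorems make this expectation precise. In extremal cases one expects more: a large enough group should force the geometry to be the model itself. Melnick and Neusser \cite{MN} recently proved one theorem of each kind. This paper gives simpler proofs of both.

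\subsection{Tractor bundles and embedding theorems}

Zimmer \cite{Z2} showed that a noncompact simple group preserving a finite volume and an algebraic $G$-structure embeds locally in the structure group. Gromov \cite{Gr} extended the result to rigid geometric structures, and Bader, Frances, and Melnick \cite{BFM} proved a version for Cartan geometries. These theorems concern the action of automorphisms on Killing fields.

Killing fields are the parallel sections of an invariant connection on one particular \emph{tractor bundle}, that is, a vector bundle associated to a representation of $G$. Other tractor bundles encode other overdetermined equations, such as the one for Einstein metrics in a conformal class. The embedding theorem of \cite{MN} covers all of them. As in \cite{BFM}, its proof rests on Rosenlicht's stratification of an algebraic quotient \cite{Ro} and on Shalom's form of the Borel density theorem for varieties \cite{Sh}.

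\subsection{Conformal actions of simple groups}

The model for conformal structures of type $(p,q)$ is the M\"obius space $\Mob^{p,q}$ of isotropic lines in $\R^{p+1,q+1}$. Actions of simple groups of the largest possible real rank on closed conformal manifolds were described by Bader and Nevo \cite{BN} and by Frances and Zeghib \cite{FZ}. Pecastaing \cite{P1,P2} treated groups of rank one, and proved that a closed Lorentzian manifold with a conformal action of $\SU(1,s)$, $s\geq 2$, is conformally flat. Belraouti, Deffaf, and Zeghib \cite{BDZ} proved flatness for transitive essential actions of semisimple groups.

The second theorem of \cite{MN} concerns $\SU(r,s)$ for all $r<s$. Its proof compares the roots of $\mathfrak{su}(r,s)$ with those of $\mathfrak{so}(p+1,q+1)$ through the embedding theorem. It then produces a local flow by the Frobenius theorem, constructs local Ricci-flat metrics, extends the resulting tractors to the whole manifold, and applies the embedding theorem a second time. Several of these steps require an analytic metric.

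\subsection{Results}

The first result is \cite[Theorem~1.2]{MN}. The notation is explained in Section~\ref{sec.background}.

\begin{thm}\label{thm.embedding}
Let $(M,\hat M,\omega)$ be a Cartan geometry modeled on $(\mathfrak g,P)$, and let $\rho$ be a representation of $G$ on $\V$ such that $\rho(P)$ is algebraic. Denote by $\cS$ the space of parallel sections of an invariant connection on $\hat M\times_\rho\V$. Suppose that $B\leq\Aut(M,\omega)$ preserves a Borel probability measure $\mu$ on $M$. Then for $\mu$-almost every $x$ and every $\hat x\in\hat M_x$, there are an algebraic subgroup $\check B\leq\rho(P)$ and an algebraic epimorphism $R\colon\check B\to\bar B_d$ with
\[
a.\iota_{\hat x}(X)=\iota_{\hat x}(R(a).X)\qquad\forall X\in\cS,\ a\in\check B.
\]
\end{thm}

Our proof does not form a quotient variety. It records each $P$-orbit by the polynomials vanishing on it, so that only measures on projective spaces occur. These are handled by an elementary argument, which we give in full.

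The second result contains \cite[Theorem~1.3]{MN}, where $(r,s)$ is written $(p',q')$. For $r=0$ that theorem asserts nothing, so we take $r>0$.

\begin{thm}\label{thm.conformal}
Let $(M,g)$ be a closed, smooth pseudo-Riemannian manifold of type $(p,q)$, where $p\leq q$ and $p+q\geq3$. Let $H$ be locally isomorphic to $\SU(r,s)$, $0<r<s$, and suppose that $H$ acts conformally and locally faithfully on $M$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] The inequality $p\geq 2r-1$ holds.
\item[$(2)$] If $p=2r-1$, then $q\geq 2s-1>p$ and $(M,g)$ is conformally flat.
\item[$(3)$] If $p=2r-1$ and $M$ is simply connected, then $M$ is conformally equivalent to the universal cover of $\Mob^{p,q}$, and $H$ acts through a homomorphism to ${\rm O}(p+1,q+1)$.
\end{enumerate}
\end{thm}

In \cite{MN}, flatness is obtained for analytic, simply connected $M$. Part (2) needs neither assumption, and (3) does not need analyticity. The action of $\SU(r,s)<{\rm O}(2r,2s)$ on $\Mob^{2r-1,2s-1}$ shows that both bounds are sharp.

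The proof of Theorem~\ref{thm.conformal} is independent of Theorem~\ref{thm.embedding}. Every orbit closure contains a point $x$ whose stabilizer algebra is normalized by a maximal triangular subalgebra of $\h$. At this point, a count of root spaces gives (1). In the case of equality, the same count exhibits an element of $H$ itself that fixes a curve through $x$ and contracts the transverse directions. The Weyl tensor vanishes at $x$ because its nullity space contains the lowest root vector of $\h$ and is invariant under the stabilizer. The contraction then makes it vanish near $x$, and hence on the orbit we started with.

Several ideas are borrowed. The choice of $x$ comes from \cite{BN} and \cite[Proposition~2.1]{P2}; we find it by Vinberg's fixed point argument \cite{Vi} in place of an invariant measure. Counting isotropic sums of root spaces is the method of \cite{BN,P2,MN}, and the spaces $U_j$ below appear in \cite[Section~4.3]{MN}. The skew-symmetry argument that puts a coroot in the stabilizer also appears in \cite[Section~4.1]{BDZ}. Forcing the Weyl tensor to vanish by contraction near a special orbit is the strategy of \cite{FZ,P2}; see also \cite{Fr}. The main simplifications are the short case analysis in Proposition~\ref{prop.index}, which uses only the roots of $\h$, and the direct passage from it to flatness in Section~\ref{sec.flat}.

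\section{Background}\label{sec.background}

All manifolds are smooth and connected.

\subsection{Automorphisms acting on tractor bundles}

A Cartan geometry modeled on $(\mathfrak g,P)$ consists of a principal $P$-bundle $\hat M\to M$ and a Cartan connection $\omega$. Of this structure we use only that $\Aut(M,\omega)$ acts on $\hat M$ by principal bundle automorphisms.

A section of $\hat M\times_\rho\V$ is a map $X\colon\hat M\to\V$ with $X(\hat x a)=\rho(a)^{-1}X(\hat x)$ for $a\in P$. An automorphism $b$ sends $X$ to $X\circ b^{-1}$. For a connection invariant under all automorphisms, this defines a representation $\psi$ of $\Aut(M,\omega)$ on the space $\cS$ of parallel sections. A parallel section is determined by its value at one point, so the evaluation $\iota_{\hat x}\colon\cS\to\V$, $X\mapsto X(\hat x)$, is injective. It satisfies
\begin{equation}\label{eqn.equiv}
\iota_{b\hat xa}=\rho(a)^{-1}\circ\iota_{\hat x}\circ\psi(b)^{-1}.
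\end{equation}

\subsection{Borel density theorem}

An \emph{algebraic group} is a Zariski closed subgroup $L$ of some $\GL(n,\R)$, and $L_\C$ is its Zariski closure in $\GL(n,\C)$. We use two standard facts.
\begin{itemize}\itemsep=0pt
\item The image of $L$ under an algebraic homomorphism is closed in the usual topology and has finite index in its Zariski closure (see \cite[Chapter~3]{Z1}).
\item An orbit of a complex algebraic group is Zariski open in its closure \cite[I.1.8]{Bo}.
\end{itemize}
An \emph{algebraic epimorphism} $L\to L'$ is an algebraic homomorphism for which $L_\C\to L'_\C$ is onto; equivalently, the image is Zariski dense. See Remark~\ref{rem.real} on this point.

The \emph{discompact radical} $L_d$ is the largest algebraic subgroup of $L$ having no proper, cocompact, normal algebraic subgroup (see \cite[Section~3]{BFM}). It is normal in $L$. From the definition and the first fact, $L_d$ has no proper algebraic subgroup of finite index, and each algebraic representation of $L_d$ with bounded image is trivial. In Theorem~\ref{thm.embedding}, $\bar B_d$ is the discompact radical of the Zariski closure of $\psi(B)$.

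We need the Borel density theorem only for projective spaces. The argument is Furstenberg's \cite{Fu}; compare \cite[Section~3.2]{Z1}.

\begin{lem}\label{lem.density}
Let $\Gamma$ be a Zariski dense subgroup of an algebraic group $L$, and let $\E$ be an algebraic representation of $L$. If $\nu$ is a finite $\Gamma$-invariant Borel measure on $\PP(\E)$, then $\nu$-almost every point is fixed by $L_d$.
\end{lem}

\begin{proof}
The points not fixed by $L_d$ form an open $\Gamma$-invariant set. Restrict $\nu$ to this set, and suppose that $\nu\neq0$. Choose a subspace $F\subseteq\E$ of least dimension with $\nu(\PP F)>0$. Distinct $\Gamma$-translates of $\PP F$ have equal mass and meet in null sets, so the stabilizer $\Gamma_F$ has finite index in $\Gamma$.

The image of $\Gamma_F$ in ${\rm PGL}(F)$ is relatively compact. Otherwise, scalar multiples of some sequence $\gamma_k|_F$ converge to a nonzero singular endomorphism $T$. Almost every $z\in\PP F$ lies outside $\PP(\ker T)$, and then $\gamma_kz\to Tz$. By invariance and dominated convergence, $\nu|_{\PP F}$ is concentrated on $\PP(\operatorname{im}T)$, contrary to the choice of $F$.

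Thus $\Gamma_F$ preserves a Euclidean inner product on $F$ up to scale. The elements of $L$ that preserve $F$, and preserve this product up to scale, form an algebraic subgroup of finite index, which must contain $L_d$. The action of $L_d$ on $\operatorname{End}F$ by conjugation is bounded, hence trivial. So $L_d$ fixes $\PP F$ pointwise, which contradicts $\nu(\PP F)>0$.
\end{proof}

\subsection{The Weyl tensor}

We regard the Weyl tensor $W$ of $g$ as a symmetric bilinear form on $\wedge^2TM$. If $f^*g=c\,g$ for a positive function $c$, then $f^*W=c\,W$. In dimension at least $4$, the metric is conformally flat if and only if $W=0$.

\section{Embedding theorem}

Encoding an orbit by its ideal is a classical device of invariant theory. Here it takes the place of the stratification.

\begin{proof}[Proof of Theorem~\ref{thm.embedding}]
Write $D=\bar B_d$. By \eqref{eqn.equiv}, the set $O_x=\{\iota_{\hat x}\mid\hat x\in\hat M_x\}$ is a $\rho(P)$-orbit in $\Hom(\cS,\V)$, and $O_{bx}=O_x\psi(b)^{-1}$. Let $\E_k$ be the space of real polynomials of degree at most $k$ on $\Hom(\cS,\V)$, on which $d\in\GL(\cS)$ acts by $(d.f)(\phi)=f(\phi d)$. Let $I_k(x)\subseteq\E_k$ consist of the polynomials vanishing on $O_x$. Then
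\[
I_k(bx)=\psi(b).I_k(x)\qquad\forall b\in B.
\]
The subspace $I_k(x)$ is the kernel of the linear map sending $f$ to the function $a\mapsto f(a\iota_{\hat x})$ on $\rho(P)$. This map takes values in a fixed finite-dimensional space and is continuous in $\hat x$. Hence $I_k(x)$ is a Borel function of $x$.

Push $\mu$ forward by the Pl\"ucker coordinates of $I_k(x)$, which lie in $\PP(\wedge^\bullet\E_k)$. By Lemma~\ref{lem.density}, for almost every $x$ the group $D$ preserves $I_k(x)$ for all $k$.

Fix such an $x$ and any $\hat x\in\hat M_x$, and put $\iota=\iota_{\hat x}$. The complex zero set $Y$ of all the $I_k(x)$ is the Zariski closure of the orbit $\rho(P)_\C\,\iota$. It is invariant under $D$, and therefore under $D_\C$. For $d\in D_\C$, the orbits $\rho(P)_\C\,\iota$ and $\rho(P)_\C\,\iota d$ are both open and dense in $Y$, so they meet. Thus
\begin{equation}\label{eqn.onto}
\iota d\in\rho(P)_\C\,\iota\qquad\forall d\in D_\C.
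\end{equation}

Consider the group of those $a\in\rho(P)_\C$ that preserve $\iota(\cS_\C)$ and for which $R(a)=\iota^{-1}a\iota$ belongs to $D_\C$. It is algebraic and defined over $\R$, and $R$ maps it onto $D_\C$ by \eqref{eqn.onto}. Let $\check B$ be its group of real points. Then $\check B\leq\rho(P)$ because $\rho(P)$ is algebraic, and $a\iota=\iota R(a)$ by construction. The differential of $R\colon\check B\to D$ is onto, so $R(\check B)$ has finite index in $D$. It is therefore Zariski dense in $D$.
\end{proof}

\begin{rem}\label{rem.real}
The image $R(\check B)$ is open and of finite index in $\bar B_d$, but one cannot ask for surjectivity on real points, even under the additional hypotheses on $\rho$ made in \cite{MN}. Take $G=\GL(2,\R)$, $B=P=\{\operatorname{diag}(t,1)\}$, and $\rho$ the sum of the standard representation and $\det^2$. Let $M=\{\pm I\}\backslash G/P$ with its flat tractor connection, and let $\mu$ be the point mass at the base point. Then $\cS$ is the line $\det^2$ and $\bar B_d=\R^*$, while $P$ acts on this line by positive scalars.
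\end{rem}

\begin{rem}
If $b\in B$ fixes $x$ and $b\hat x=\hat xa$, then $\rho(a)\iota=\iota\psi(b)$ by \eqref{eqn.equiv}. So $\rho(a)\in\check B$ exactly when $\psi(b)\in\bar B_d$. The supplementary clause on isotropy in \cite[Theorem~3.1]{MN} should be read with this restriction, since $\bar B_d$ is trivial for compact $B$.
\end{rem}

\section{Application in conformal geometry: Algebraic part}

From now on $M$ and $H$ are as in Theorem~\ref{thm.conformal}, and $\h=\mathfrak{su}(r,s)$.

\subsection{Preliminaries: Roots and notation}

Fix a maximal $\R$-split subalgebra $\la\subset\h$, with centralizer $\h_0$. Since $r<s$, the positive restricted roots are
\[
\alpha_i\pm\alpha_j\quad(1\leq i<j\leq r),\qquad\alpha_i,\qquad2\alpha_i\quad(1\leq i\leq r),
\]
with multiplicities $2$, $2(s-r)$, and $1$, respectively. Let $\n$ be the sum of the positive root spaces, and $\lb=\la\oplus\n$. It is convenient to set $\alpha_0=0$. Then $\alpha_i-\alpha_k$, for $i\geq1$, is a positive root when $k=0$ or $k>i$. Define
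\[
U_j=\h_{-\alpha_1-\alpha_j}\quad(0\leq j\leq r),\qquad U=U_0\oplus\dots\oplus U_r.
\]
We have $\dim U_0=2(s-r)$, $\dim U_1=1$, and $\dim U_j=2$ for $j\geq2$. In particular,
\[
\dim U=2s-1\geq2r+1.
\]
Let $Z$ span the lowest root space $U_1$. Let $A\in\la$ be the coroot of $2\alpha_1$, so that $\alpha_1(A)=1$ and $\alpha_j(A)=0$ for $j\neq1$.

\begin{lem}\label{lem.roots}
Let $i\geq1$ and $k\geq0$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] If $k\neq i$, then $[\h_{\alpha_i-\alpha_k},\h_{-2\alpha_i}]=\h_{-\alpha_i-\alpha_k}$.
\item[$(2)$] If a subalgebra $\lL$ is normalized by $\n$ and $\lL\cap\h_{-\alpha_i-\alpha_k}\neq0$, then $\h_{-2\alpha_i}\subseteq\lL$.
\end{enumerate}
\end{lem}

\begin{proof}
For a root $\gamma$, each nonzero $Y\in\h_{-\gamma}$ is the lowering element of an $\mathfrak{sl}_2$-triple whose semisimple element is the coroot of $\gamma$ \cite[Proposition~6.52]{Kn}. So if $\delta$ is a root and $m=2\langle\delta,\gamma\rangle/\langle\gamma,\gamma\rangle>0$, the representation theory of $\mathfrak{sl}_2$ gives
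\[
(\ad Y)^m\h_\delta=\h_{\delta-m\gamma}.
\]
Part (1) is the case $\gamma=2\alpha_i$, $\delta=\alpha_i-\alpha_k$, $m=1$.

Part (2) is clear if $k=i$. Otherwise take $0\neq Y\in\lL\cap\h_{-\alpha_i-\alpha_k}$. Use $\delta=2\alpha_k$, $m=2$ if $k\geq1$, and $\delta=2\alpha_i$, $m=4$ if $k=0$. In both cases $(\ad Y)^m\h_\delta=\h_{-2\alpha_i}$. This lies in $\lL$, because $[Y,\h_\delta]\subseteq\lL$ and $\lL$ is a subalgebra.
\end{proof}

\subsection{Invariant pairs}

\begin{defin}
An \emph{invariant pair} $(\lL,\beta)$ is a subalgebra $\lL\subseteq\h$ normalized by $\lb$, together with a symmetric bilinear form $\beta$ on $\h/\lL$ such that $\R\beta$ is $\lb$-invariant. The form may be degenerate or zero. The \emph{index} of the pair is the largest dimension of a totally isotropic subspace of $\h/\lL$.
\end{defin}

We also view $\beta$ as a form on $\h$. Since $\n=[\lb,\lb]$, the elements of $\n$ are skew-symmetric for $\beta$. Moreover, there is $\lambda\in\la^*$ such that
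\begin{equation}\label{eqn.weights}
\beta(\h_\gamma,\h_\delta)=0\qquad\text{unless }\gamma+\delta=-\lambda.
\end{equation}

For $x\in M$ and $Y\in\h$, put $Y(x)=\frac{d}{dt}\big|_0e^{tY}x$, so that
\begin{equation}\label{eqn.push}
dh_x(Y(x))=(\Ad(h)Y)(hx)\qquad\forall h\in H.
\end{equation}
Let $\lL_x$ be the stabilizer algebra of $x$, and $\beta_x(Y,Y')=g(Y(x),Y'(x))$. Evaluation embeds $(\h/\lL_x,\beta_x)$ isometrically in $T_xM$.

\begin{lem}\label{lem.point}
Every nonempty compact $H$-invariant set $K\subseteq M$ contains a point $x$ for which $(\lL_x,\beta_x)$ is an invariant pair.
\end{lem}

\begin{proof}
Replace $K$ by the closed invariant subset on which $\dim\lL_x$ is maximal. If $\beta_x$ vanishes somewhere on this subset, shrink $K$ again to the set where it vanishes. Now $x\mapsto(\lL_x,\R\beta_x)$ is a continuous map from $K$ to a product of two Grassmannians, and it is equivariant by \eqref{eqn.push}. We need a $\lb$-fixed point in its image, which is compact and invariant.

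For $Y\in\lb$, the eigenvalues of $\ad Y$ are real. By the Jordan form, in Pl\"ucker coordinates, each orbit of $e^{tY}$ in a Grassmannian converges to a fixed point as $t\to\infty$. So $e^{tY}$ has a fixed point in every nonempty compact invariant subset of the product. Choose ideals $0=\lb_0\subset\lb_1\subset\dots\subset\lb$, each of codimension one in the next. The $\lb_i$-fixed points of the image form a compact $\lb$-invariant set, which is nonempty by induction on $i$.
\end{proof}

\subsection{The index of an invariant pair}

\begin{prop}\label{prop.index}
Let $(\lL,\beta)$ be an invariant pair with $\lL\neq\h$. Then $U\cap\lL=0$, and the index is at least $2r-1$. If the index equals $2r-1$, then
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $\lambda=2\alpha_1$;
\item[$(2)$] $A\in\lL$ and $\h_{\alpha_1}\subseteq\lL$;
\item[$(3)$] there are $X,X'\in\h_{\alpha_1}$ such that $J=[X,[X',Z]]\in\h_0$ satisfies $\beta(Z,J)\neq0$.
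\end{enumerate}
\end{prop}

\begin{proof}
The line $\R Z$ is normalized by $\h_0$ and annihilated by the negative root spaces. Since $\h$ is simple, the Poincar\'e--Birkhoff--Witt theorem shows that $Z$ generates $\h$ as an $\n$-module. Hence $Z\notin\lL$. Being $\la$-invariant, $\lL$ is the sum of its intersections with the weight spaces, so $U\cap\lL=0$ by Lemma~\ref{lem.roots}\,(2).

Suppose that the index is at most $2r-1$. Then $U$ is not isotropic, so $\beta(U_j,U_k)\neq0$ for some $j$, $k$, and
\[
\lambda=2\alpha_1+\alpha_j+\alpha_k.
\]
This equation determines the unordered pair $\{j,k\}$. Therefore $U'=\bigoplus_{i\neq j}U_i$ is isotropic.

We claim that $j=k=0$. If not, name the indices so that $j\geq1$, and $k=0$ or $k\geq j$. If $j=1$, then $\dim U'\geq2r$, which is impossible. So $j\geq2$, and $\dim U'\geq2r-1$. By Lemma~\ref{lem.roots}\,(1), $U_j=[\h_{\alpha_1-\alpha_j},Z]$, and skew-symmetry turns $\beta(U_j,U_k)\neq0$ into
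\[
\beta(Z,\h_{-\alpha_j-\alpha_k})\neq0.
\]
Thus $\h_{-\alpha_j-\alpha_k}\not\subseteq\lL$. Lemma~\ref{lem.roots}\,(1) now gives $\h_{-2\alpha_j}\not\subseteq\lL$, and then Lemma~\ref{lem.roots}\,(2) gives $\h_{-\alpha_j}\not\subseteq\lL$. Choose $\delta\in\{\alpha_j,2\alpha_j\}$ different from $\alpha_j+\alpha_k$. By \eqref{eqn.weights}, the space $U'\oplus\h_{-\delta}$ is isotropic: the coefficient of $\alpha_1$ in $\lambda$ allows $\h_{-\delta}$ to pair only with $U_1$, and the choice of $\delta$ excludes that. Its image in $\h/\lL$ has dimension at least $2r$. This contradiction proves the claim.

It follows that $\lambda=2\alpha_1$, and that
\[
I=U_1\oplus\dots\oplus U_r
\]
is isotropic of dimension $2r-1$. This proves the bound and (1).

Write $A=[Z',Z]$ with $Z'\in\h_{2\alpha_1}$. Since $Z'$ is skew-symmetric, $\beta(A,Z)=0$. By \eqref{eqn.weights}, $A$ is also orthogonal to itself and to $U_2,\dots,U_r$. So $I\oplus\R A$ is isotropic, and the bound on the index forces $A\in I+\lL$. As $A$ has weight zero, $A\in\lL$. Then $\h_{\alpha_1}=[\h_{\alpha_1},A]\subseteq\lL$, which proves (2).

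Finally, $\beta(U_0,U_0)\neq0$ and $U_0=[\h_{\alpha_1},Z]$. Hence there are $X,X'\in\h_{\alpha_1}$ with
\[
0\neq\beta([X,Z],[X',Z])=-\beta(Z,[X,[X',Z]]).\qedhere
\]
\end{proof}

\subsection{Proof of the inequality}\label{sec.ineq}

\begin{lem}\label{lem.fixed}
If $\lL_x=\h$ for some $x\in M$, then $p\geq2r$.
\end{lem}

\begin{proof}
Since $\h$ is simple, its isotropy representation on $T_xM$ takes values in $\mathfrak{so}(p,q)$. This representation is nontrivial. Indeed, $\mathfrak{su}(2)\subset\h$ generates a compact subgroup, which preserves some Riemannian metric, and a Riemannian isometry fixing $x$ is determined by its differential there.

Let $v\in T_xM$ be a vector of highest restricted weight $\chi$. Then $\chi\neq0$ and $\n v=0$, and $v$ is isotropic because its weight is nonzero. The stabilizer $\lL$ of $\R v$ contains $\lb$. It is a proper subalgebra, as $\h$ has no nonzero character. With $\beta(Y,Y')=g(Yv,Y'v)$ it forms an invariant pair. The map $Y\mapsto Yv$ embeds $(\h/\lL,\beta)$ isometrically in $v^\perp/\R v$, which has type $(p-1,q-1)$. Proposition~\ref{prop.index} gives $p-1\geq2r-1$.
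\end{proof}

Now let $x$ be any point at which $(\lL_x,\beta_x)$ is an invariant pair. One exists by Lemma~\ref{lem.point}. If $\lL_x=\h$, then $p\geq2r$. Otherwise $p\geq2r-1$ by Proposition~\ref{prop.index}, since the index of the pair is at most $p$. This proves Theorem~\ref{thm.conformal}\,(1).

If $p=2r-1$, then $\lL_x\neq\h$ and the index is exactly $2r-1$, so all of Proposition~\ref{prop.index} applies at $x$. The subspace $I(x)\subset T_xM$ is isotropic of dimension $p$. By \eqref{eqn.weights}, the subspace $U(x)$, of dimension $2s-1$, lies in $I(x)^\perp$, which has dimension $q$. Hence $q\geq2s-1>p$, and in particular $\dim M\geq4$.

\section{Application in conformal geometry: Flatness}\label{sec.flat}

Assume that $p=2r-1$. Let $x$ be any point at which $(\lL_x,\beta_x)$ is an invariant pair, and let $X$, $X'$, $J$ be given by Proposition~\ref{prop.index}.

\subsection{An element with balanced isotropy}

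Put
\[
f=e^A,\qquad z=Z(x),\qquad w=J(x).
\]
Since $A\in\lL_x$, the map $f$ fixes $x$. By \eqref{eqn.push}, $df_x$ multiplies $\h_\gamma(x)$ by $e^{\gamma(A)}$. In particular, $df_xw=w$ and $df_xz=e^{-2}z$. The vectors $z$ and $w$ are isotropic by \eqref{eqn.weights}, and $g(z,w)\neq0$. So if $f^*g=c\,g$, then $c(x)=e^{-2}$. There is a $df_x$-invariant splitting
\[
T_xM=\R w\oplus F\oplus\R z,\qquad F=\{z,w\}^\perp.
\]

\begin{lem}\label{lem.balanced}
All eigenvalues of $df_x$ on $F$ have modulus $e^{-1}$.
\end{lem}

\begin{proof}
The space $F$ has type $(p-1,q-1)$, and $e\cdot df_x$ is an isometry of it. By \eqref{eqn.weights}, $F$ contains the isotropic subspace $I'=(U_2\oplus\dots\oplus U_r)(x)$, of dimension $2r-2=p-1$. The isometry is the identity on $I'$, and hence on the dual space $F/I'^\perp$. On $I'^\perp/I'$ it preserves a definite form. Its eigenvalues therefore have modulus $1$.
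\end{proof}

\subsection{Vanishing of the Weyl tensor}

\begin{prop}\label{prop.point}
The Weyl tensor vanishes at $x$.
\end{prop}

\begin{proof}
Decompose $\wedge^2T_xM=(w\wedge F)\oplus\Xi$, where $\Xi=(z\wedge T_xM)\oplus\wedge^2F$. By Lemma~\ref{lem.balanced}, the eigenvalues of $df_x$ have modulus $e^{-1}$ on $w\wedge F$, and at most $e^{-2}$ on $\Xi$. For $\xi\in\Xi$ and any bivector $\eta$,
\[
W_x(\xi,\eta)=e^{2k}\,W_x\bigl(df_x^k\xi,df_x^k\eta\bigr)\longrightarrow0\qquad\text{as }k\to\infty.
\]
Thus $W_x(\Xi,\cdot)=0$. In particular, $z$ belongs to the nullity space
\[
\mathcal N=\{v\in T_xM\mid W_x(v\wedge T_xM,\cdot)=0\}.
\]
This space is invariant under the stabilizer of $x$. By \eqref{eqn.push}, $Y(x)\in\mathcal N$ implies $[Y',Y](x)\in\mathcal N$ for all $Y'\in\lL_x$. Since $X,X'\in\lL_x$, we get $w=[X,[X',Z]](x)\in\mathcal N$. So $W_x$ vanishes on $w\wedge F$ as well.
\end{proof}

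\begin{prop}\label{prop.nbhd}
The Weyl tensor vanishes on a neighborhood of $x$.
\end{prop}

\begin{proof}
The curve $\tau\mapsto e^{\tau J}x$ is tangent to $w\neq0$. It is fixed pointwise by $f$, because $[A,J]=0$. It lies in the orbit of $x$, so $W$ vanishes along it. Choose coordinates $(\tau,u)\in\R\times\R^{p+q-1}$ centered at $x$, in which this curve is $\{u=0\}$ and $\{\tau=0\}$ is tangent to $F\oplus\R z$ at $x$.

In these coordinates $df_x=1\oplus L$, where $L$ has spectral radius $e^{-1}<\frac12$. Choose a Euclidean norm on $\R^{p+q-1}$ with $\|L\|<\frac12$, and measure tensors using $\tau^2+|u|^2$. Then $\|{\wedge^2df_x}\|<\frac12$. Also $c(x)=e^{-2}>\frac18$; fix $c_0$ strictly between these two numbers.

Write $f(\tau,u)=(\tau',u')$, and let $\Omega=\{|\tau|+2|u|\leq\varepsilon\}$. For small $\varepsilon$, continuity and the mean value inequality, with $f(\tau,0)=(\tau,0)$, give on $\Omega$
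\[
c\geq c_0,\qquad\|{\wedge^2df}\|\leq\tfrac12,\qquad|u'|\leq\tfrac12|u|,\qquad|\tau'-\tau|\leq|u|.
\]
The last two inequalities imply $f(\Omega)\subseteq\Omega$.

Since $W$ is smooth and vanishes on $\{u=0\}$, there is a least constant $m\geq0$ such that $\|W\|\leq m|u|$ on $\Omega$. For $y=(\tau,u)\in\Omega$, the identity $f^*W=c\,W$ gives
\[
\|W_y\|\leq\frac1{4c_0}\|W_{f(y)}\|\leq\frac m{4c_0}|u'|\leq\frac m{8c_0}|u|.
\]
Thus $m\leq m/(8c_0)$. As $8c_0>1$, we conclude that $m=0$.
\end{proof}

\subsection{Conclusion}

Let $y\in M$ be arbitrary, and apply Lemma~\ref{lem.point} to the closure of its $H$-orbit. By Proposition~\ref{prop.nbhd}, $W$ vanishes near the resulting point $x$. The orbit of $y$ enters this neighborhood, so $W_y=0$. Since $\dim M\geq4$, the metric is conformally flat. Together with Section~\ref{sec.ineq}, this proves Theorem~\ref{thm.conformal}\,(2).

Suppose finally that $M$ is simply connected. By Liouville's theorem, conformal maps between connected open subsets of $\Mob^{p,q}$ are restrictions of elements of ${\rm PO}(p+1,q+1)$. The flat charts therefore continue to a conformal local diffeomorphism $M\to\Mob^{p,q}$, the developing map. Since $M$ is compact, this is a covering, and $M$ is the universal cover of $\Mob^{p,q}$.

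For $p=1$ that cover is $\R\times\mathbf S^q$, which is not compact, so this case does not occur. For $p\geq2$ it is the space $\mathbf S^p\times\mathbf S^q$ of isotropic rays in $\R^{p+1,q+1}$. Again by Liouville's theorem, its conformal group is ${\rm O}(p+1,q+1)$, and so $H$ acts through a homomorphism to this group. This proves (3). \qed

\end{document}
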